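# Quantifier-free Interpolation of a Theory of Multisets with Cardinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantifier-free theory of finite multisets with cardinality constraints is decidable, but it is not closed under interpolation. Quantified interpolants are no remedy, because the quantified theory is undecidable.

We show that interpolation can be restored without losing decidability. There are two main results:

1. no Skolemization of valid universal-existential sentences, however extensive, restores interpolation;
2. two families of witness functions, one of them of a different kind, give a conservative extension with decidable satisfiability, strong amalgamation and computable quantifier-free interpolants.

We know of no earlier decidable extension of this theory that is closed under interpolation.

## 1. Introduction

An interpolant for two jointly unsatisfiable formulae $A,B$ is a formula in their common symbols that follows from $A$ and contradicts $B$. Craig's theorem [4] provides one in first-order logic. Model checkers in the style of McMillan [12] use interpolants to describe sets of states. They negate them, test entailments between them and submit them to further interpolation queries. They therefore need a language that is decidable and closed both under Boolean operations and under interpolation.

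Such languages are known for sets with cardinality [9], for extensional arrays [2] and for several richer theories of arrays [6, 16]. These results do not cover *multisets with cardinality*, that is, arrays of natural numbers with pointwise arithmetic and sums. Piskac and Kuncak proved that quantifier-free satisfiability in this theory is NP-complete and that the quantified theory is undecidable [13, 14]. Thus quantifier elimination, which settles the case of sets, cannot give a decidable language here.

The difficulty shows in the following pair, where $x(e)$ is the multiplicity of $e$ in $x$ and $|x|$ is the sum of all multiplicities:

$$
\begin{aligned}
A&\equiv x(e)\ge k\ \wedge\ y(e)\ge l,\\
B&\equiv (x-x')\cap(y-y')=\emptyset\ \wedge\ |x'|<k\ \wedge\ |y'|<l .
\end{aligned}\tag{1}
$$

The conjunction is unsatisfiable, since $e$ would survive in both differences. The obvious interpolant says that some element has multiplicities at least $k$ and $l$. Once it is admitted, its negation bounds all elements by integer variables. Statements of this sort are dangerous: if all nonzero multiplicities of $x$ equal $m$, then $|x|$ is the product of $m$ and the size of the support. Moreover, the new formulae need interpolants of their own. The problem is whether this process can be closed off before multiplication appears. We show that it can.

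### 1.1. Contributions

First, we prove that (1) has no quantifier-free interpolant in any expansion obtained by Skolemizing valid universal-existential sentences (Theorem 3.3). For extensional arrays, by contrast, one such Skolem function suffices [2].

Second, we define an expansion $\mathcal{MS}^+$ with two families of functions. The function $\mathtt{pick}$ returns an element whose multiplicities satisfy a given *upward closed* condition, if there is one. The function $\mathtt{flip}$ returns a point of an interval at which a formula turns from true to false. We prove that $\mathcal{MS}^+$ has decidable quantifier-free satisfiability (Theorem 4.1) and computable quantifier-free interpolants (Theorem 5.6). Both statements cover all quantifier-free formulae of the expansion, including those that use the new symbols.

Neither the restriction on $\mathtt{pick}$ can be dropped, nor interpolation be strengthened to uniform interpolation, without losing decidability (Proposition 3.4). Our signature is infinite, though recursive, and we claim no complexity bound.

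### 1.2. Plan of the paper

Section 2 collects background results. Section 3 defines the theories and proves the negative results. Section 4 gives the satisfiability solver, and Section 5 proves amalgamation and interpolation. Section 6 discusses related work.

## 2. Formal preliminaries

We use many-sorted first-order logic with equality. Vectors are ordered componentwise.

### 2.1. Theories, interpolants, amalgamation

A theory $T$ *admits quantifier-free interpolation* if, whenever $A,B$ are quantifier-free and $A\wedge B$ is $T$-unsatisfiable, there is a quantifier-free $I$ in their common variables such that $A\wedge\neg I$ and $I\wedge B$ are $T$-unsatisfiable. Symbols of $T$ may occur freely in $I$. Interpolation is *uniform* if $I$ can be chosen to depend only on $A$ and the set of common variables.

A universal theory has the *strong amalgamation property* if any two of its models whose intersection is a common substructure are substructures of a third model.

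**Theorem 2.1.** *A universal theory with the strong amalgamation property admits quantifier-free interpolation* [1]. *This remains true if $A,B$ contain uninterpreted function and predicate symbols and only the common ones are allowed in $I$* [3].

### 2.2. Some facts about Presburger arithmetic

A formula, set or function is *Presburger* if it is first-order definable in $(\mathbb Z,0,1,+,\le)$. We use the following standard facts.

- **(P1)** Presburger arithmetic is decidable. Each formula is equivalent to a Boolean combination of linear inequalities and congruences.
- **(P2)** Each Presburger subset of $\mathbb N^n$ is effectively a finite union of *linear sets* $b+\mathbb NG$, with a base $b\in\mathbb N^n$ and a finite set of periods $G\subseteq\mathbb N^n$ [7].
- **(P3)** Witnesses of existential quantifiers can be chosen by Presburger functions, and Presburger functions grow at most linearly.
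- **(P4)** (Dickson) Every infinite sequence in $\mathbb N^n$ has a term that is above an earlier one. Hence a downward closed subset of $\mathbb N^n$ is defined by finitely many conditions $w\not\ge u$, with $u$ outside the set.

## 3. Theories of Multisets and Quantifier-free Interpolation

Let $\mathfrak M$ be the structure with three sorts: the integers, a countably infinite set of *elements*, and the *bags*, which are the finitely supported functions from elements to $\mathbb N$. Its signature consists of:

- $\le$ and all Presburger functions on the integers;
- the empty bag, the multiplicity $x(e)$ and the cardinality $|x|$;
- $\mathit{bag}(e,k)$, which has multiplicity $\max(k,0)$ at $e$ and $0$ elsewhere;
- $\mathit{map}_f(x_1,\dots,x_n)$, the pointwise application of any Presburger $f:\mathbb N^n\to\mathbb N$ with $f(0)=0$.

Every Presburger formula is thus equivalent to an atom. Sum, intersection, difference, support and updates of bags are terms. We write $\mathcal{MS}$ for the universal theory of $\mathfrak M$.

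We shall add function symbols together with axioms. A *standard model* is then an expansion of $\mathfrak M$ that satisfies the axioms, and the resulting theory consists of the universal sentences true in all standard models. A quantifier-free formula is satisfiable in this theory iff it is satisfiable in a standard model. In particular, all our expansions are conservative over $\mathcal{MS}$ for quantifier-free satisfiability.

A *Skolem step* adds symbols $\bar f$ with an axiom $\forall\bar v.\,\theta(\bar v,\bar f(\bar v))$. Here $\theta$ is quantifier-free in the symbols already present, and $\forall\bar v\,\exists\bar v'.\,\theta(\bar v,\bar v')$ must hold in all standard models so far. A *Skolem expansion* of $\mathcal{MS}$ results from any well-ordered sequence of such steps.

A Presburger formula $\varphi(\bar u,\bar k)$ is *monotone* if, for each $\bar k$, it defines an upward closed set of vectors $\bar u\ge0$. This is decidable by (P1).

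**Definition 3.1.** The theory $\mathcal{MS}^+$ is obtained as follows. First add, for every monotone $\varphi$, an element-valued function $\mathtt{pick}_\varphi$ with the axiom

$$
\forall \bar x,\bar k,e.\quad \varphi(\bar x(e),\bar k)\ \to\ \varphi\big(\bar x(\mathtt{pick}_\varphi(\bar x,\bar k)),\bar k\big).\tag{2}
$$

Then, in $\omega$ rounds, add an integer-valued function $\mathtt{flip}_\theta$ for every quantifier-free formula $\theta(t,\bar v)$ in the symbols of earlier rounds, where $t$ is an integer variable. Its axiom, with $s$ standing for $\mathtt{flip}_\theta(a,b,\bar v)$, is

$$
\forall a,b,\bar v.\quad a\le b\ \to\ a\le s\le b\ \wedge\ (s=a\vee\theta(s,\bar v))\ \wedge\ (s=b\vee\neg\theta(s+1,\bar v)).\tag{3}
$$

Adding $\mathtt{flip}_\theta$ is a Skolem step: take the largest $s\in[a,b]$ such that $s=a$ or $\theta(s,\bar v)$. Axiom (2) has a different form, because $e$ is not an argument of $\mathtt{pick}_\varphi$.

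### 3.1. Constraints

A *constraint* in bag variables $\bar w=w_1,\dots,w_n$ and integer variables $\bar k$ is a formula

$$
\big(\forall e.\ \bar w(e)\in S\cap D(\bar k)\big)\ \wedge\ \Phi(|\bar w|,\bar k).\tag{4}
$$

Here $S\subseteq\mathbb N^n$ is a Presburger set, $D(\bar k)\subseteq\mathbb N^n$ is a Presburger family of downward closed sets, and $\Phi$ is a Presburger formula. The constraint is *plain* if $D(\bar k)$ is always $\mathbb N^n$. Constraints are closed under conjunction. Inside constraints we represent an element $e$ by its *unit bag* $\mathit{bag}(e,1)$, that is, by a bag variable of cardinality $1$.

**Lemma 3.2.** *Let $A$ be a quantifier-free formula of $\mathcal{MS}^+$ or of a Skolem expansion of $\mathcal{MS}$. There are finitely many constraints such that a tuple satisfies $A$ in some standard model iff it extends to a solution in $\mathfrak M$ of one of them. They are computable in the first case and plain in the second.*

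*Proof.* Collect the terms of $A$ and their subterms. For each collected application of a Skolem symbol, also collect the terms of the corresponding axiom instance. This stops, because each instance calls for further instances only for symbols of earlier steps.

Name each collected term by a variable. Let $A^\flat$ be the conjunction of the following, written with these names:

- the formula $A$;
- the defining equations of the terms whose head symbol belongs to $\mathfrak M$;
- the axiom instances for the other terms, with $e$ still quantified in (2);
- the *congruence clauses*, which say that two applications of a new symbol to equal arguments are equal.

A solution of $A$ in a standard model gives a solution of $A^\flat$. Conversely, given a solution of $A^\flat$, interpret the new symbols in their order of introduction. Use the named values at the named arguments, and arbitrary witnesses elsewhere. The congruence clauses make this well defined, and the axiom instances make it a standard model.

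Now $A^\flat$ is a positive Boolean combination of flat literals and formulae $\forall e.\,\neg\varphi(\bar x(e),\bar k)$ with $\varphi$ monotone. The latter are constraints. The literals are plain constraints, possibly with an auxiliary bag:

- equations between bags, including $x=\mathit{map}_f(\bar y)$, are pointwise conditions;
- $x\ne y$ says that the pointwise distance of $x$ and $y$ has positive cardinality;
- $k=x(e)$ says that the restriction of $x$ to the unit bag of $e$ has cardinality $k$;
- $x=\mathit{bag}(e,k)$ says that $x$ vanishes outside that unit bag and $|x|=\max(k,0)$;
- $k=|x|$ and the arithmetical literals go into $\Phi$.

It remains to take a disjunctive normal form. ∎

### 3.2. Two negative results

**Theorem 3.3.** *The pair (1) has no quantifier-free interpolant in $\mathcal{MS}$ or in any Skolem expansion of it.*

*Proof.* Suppose $I(x,y,k,l)$ is one. Let $\tau_n$ be the following tuple: $x$ and $y$ have the same support of size $n^2$, with all multiplicities $n^4$ in $x$ and $n^2$ in $y$; moreover $k=n^5$ and $l=n^3$.

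Apply Lemma 3.2 to $I$ and to $\neg I$. For infinitely many $n$, the tuple $\tau_n$ extends to a solution of the same plain constraint $C$ among those obtained. We show that $C$ is satisfiable together with $A$, and also together with $B$. This is a contradiction, whether $C$ comes from $\neg I$ or from $I$.

Write the set $S$ of $C$ as a union of $s$ linear sets whose bases and periods have entries at most $c$. Take $n$ large. Express the vector of each of the $n^2$ elements as a base plus copies of periods. This divides the elements into at most $s$ classes. Moving copies of periods between members of a class preserves membership in $S$ and all cardinalities, so it preserves $C$.

Some class has at least $n^2/s$ members. Move all its periods to one member $e$. Then
$$x(e)\ge (n^2/s)(n^4-c)\ge k,\qquad y(e)\ge(n^2/s)(n^2-c)\ge l,$$
so $A$ holds.

For $B$, start again from the original solution. In each class with at least two members, move all periods with nonzero $y$-entry to a first member and all other periods to a second one. Let $Z$ consist of these first members and of the members of singleton classes. There are at most $|y|=n^4$ copies of periods with nonzero $y$-entry. Hence $x$ sums to at most $cn^4+sc+sn^4<k$ on $Z$, while $y$ sums to at most $cn^2<l$ outside $Z$. Take for $x'$ the restriction of $x$ to $Z$, and for $y'$ the restriction of $y$ to the complement of $Z$. ∎

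**Proposition 3.4.** *Let $T$ be the universal theory of a nonempty class of expansions of $\mathfrak M$. If $T$ has $\mathtt{pick}_\varphi$ for every Presburger $\varphi$, or admits uniform quantifier-free interpolation, then quantifier-free $T$-satisfiability is undecidable.*

*Proof.* Let $F$ be $x(e)\ne0\wedge x(e)\ne m$. We claim that $\exists e.F$ is equivalent, in the given expansions, to a quantifier-free formula $U(x,m)$. In the first case use $\mathtt{pick}$.

In the second, let $U$ be a uniform interpolant of $F$ in the variables $x,m$. It follows from $\exists e.F$. If $\exists e.F$ is false of $(x,m)$, then for some $n$ this pair satisfies the formula saying that $e_1,\dots,e_n$ are distinct and $x$ is the sum of the $\mathit{bag}(e_i,m)$. That formula contradicts $F$, so it contradicts $U$. This proves the claim.

For positive $m,n$, we have $p=mn$ iff some $x$ with $\neg U(x,m)$ has support of size $n$ and cardinality $p$. As in [13], Hilbert's tenth problem now reduces to satisfiability. ∎

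## 4. A Solver for Multisets with pick and flip

The solver rests on one observation. A large total can be spread over many elements so thinly that every large upper bound is respected. The cases in which there are few elements, or a bound is small, are treated by branching.

**Theorem 4.1.** *Satisfiability of quantifier-free formulae in $\mathcal{MS}^+$ is decidable.*

*Proof.* By Lemma 3.2 it suffices to treat a constraint (4). Conjoin $0\in S\cap D(\bar k)$ to $\Phi$, and keep $D$ fixed.

An *instance* consists of a union $X=L_1\cup\dots\cup L_s$ of linear sets $L_i=b_i+\mathbb NG_i$ and a Presburger formula $\Phi$. A *solution* consists of a tuple $\bar k$ and a finite list of vectors in $X\cap D(\bar k)$ whose sum $\bar t$ satisfies $\Phi(\bar t,\bar k)$. We must decide the instance with $X=S$.

Let $\Theta(q)$ be the Presburger formula saying that there are $\bar k$, $n_i\ge q$ and $m_{i,g}\ge0$ with

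$$
\Phi\Big(\sum_i\big(n_ib_i+\sum_{g\in G_i}m_{i,g}\,g\big),\ \bar k\Big)
\qquad\text{and}\qquad X\cap[0,q]^n\subseteq D(\bar k).
$$

Decide whether $\Theta(q)$ holds for all $q\ge1$. If it does, (P3) gives witnesses bounded by $Cq$ for a constant $C$. Distribute the $m_{i,g}$ copies of each $g$ as evenly as possible over $n_i$ copies of $b_i$. The resulting vectors lie in $X$ and are bounded independently of $q$. For large $q$ they lie in $D(\bar k)$, so the instance has a solution.

Otherwise find $q$ with $\neg\Theta(q)$. In any solution, either fewer than $q$ vectors are taken from some $L_i$, or some $u\in X\cap[0,q]^n$ is outside $D(\bar k)$. In the latter case no vector of the solution is above $u$. Hence the instance is solvable iff one of the following finitely many instances is.

- **(a)** For some $i$, delete $L_i$. Replace $\Phi(\bar t,\bar k)$ by the statement that $\Phi(\bar t+\bar t',\bar k)$ holds for some sum $\bar t'$ of fewer than $q$ vectors of $L_i\cap D(\bar k)$.
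- **(b)** For some $u\in X\cap[0,q]^n$, replace $X$ by $\{w\in X:w\not\ge u\}$, written again as a union of linear sets.

Along a branch of the recursion $X$ never grows, so no vector chosen in (b) is above an earlier one. By (P4), (b) occurs finitely often. Each use of (a) lowers $s$. The recursion tree is therefore finite by König's lemma. ∎

## 5. Amalgamation and Interpolation for Multisets with pick and flip

A model of $\mathcal{MS}^+$ is *full* if it satisfies all first-order sentences true in every standard model. Every model of $\mathcal{MS}^+$ is a substructure of a full one, so it suffices to amalgamate full models.

Fix full models $\mathcal M_1,\mathcal M_2$ whose intersection is a common substructure $\mathcal N$. Let $\Gamma_1,\Gamma_2,\Gamma_0$ be their respective integers. By (P3), $\Gamma_0$ is an elementary substructure of $\Gamma_1$ and $\Gamma_2$ for Presburger formulae. An integer is *infinite* if it exceeds every natural number. We use the same notation for a Presburger set or function and for its interpretation in $\Gamma_i$.

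Our aim is to satisfy in $\mathfrak M$, simultaneously, a constraint true in $\mathcal M_1$ and one true in $\mathcal M_2$. Each side will have a few exceptional elements and a few large classes. Section 5.1 makes the classes of the two sides compatible. Section 5.2 provides the tools for placing the exceptional elements of each side in the classes of the other.

### 5.1. Common periods

**Lemma 5.1.** *Let $X_i\subseteq\mathbb N^d\times\mathbb N^{d_i}$ $(i=1,2)$ be Presburger sets, and let $\pi$ denote projection to $\mathbb N^d$. There are distinct nonzero $p_1,\dots,p_J\in\mathbb N^d$ and Presburger functions $\lambda_j:\mathbb N^d\to\mathbb N$ such that*
$$\rho(v)=v-\sum_j\lambda_j(v)\,p_j$$
*has finite range in $\mathbb N^d$ and vanishes only at $0$. Moreover, each $X_i$ has a finite list of* patterns *$(b,G)$, with $G$ a finite set of nonnegative integer vectors, such that:*

1. *$b+\mathbb NG\subseteq X_i$ and $\pi G\subseteq\{0,p_1,\dots,p_J\}$;*
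2. *every $w\in X_i$ equals $b+\sum_{g\in G}\mu_g\,g$ for some pattern and natural numbers $\mu_g$ with*
$$\pi b=\rho(\pi w),\qquad \sum_{\pi g=p_j}\mu_g=\lambda_j(\pi w)\quad\text{for all }j.$$

*Proof.* Write both sets as unions of linear sets $\{b_0+Qt:t\ge0\text{ integral}\}$. For each matrix $Q$ and each set $I$ of its columns with linearly independent projections, let $C_I$ be the real cone spanned by these projections.

Cut $\mathbb R^d_{\ge0}$ by rational hyperplanes defining all the $C_I$, and triangulate. We get a rational simplicial fan in which each $C_I$ is a union of cones. Choose a nonzero integer vector $p_j$ on each ray. If $p_j\in C_I$, there is a unique $s_{I,j}\ge0$ supported on $I$ with $\pi Qs_{I,j}=p_j$. Replacing the $p_j$ by multiples, we may assume that all $s_{I,j}$ are integral.

Each $v\ge0$ is uniquely $\sum_j\alpha_j(v)p_j$, where the positive coefficients are those of the rays of the smallest cone containing $v$ and the others are zero. The $\alpha_j$ are continuous and piecewise linear over $\mathbb Q$, hence Lipschitz. Choose an integer $H\ge1$ exceeding the number of sets $I$ plus any difference $|\alpha_j(v)-\alpha_j(v-\pi b_0)|$ with $v\ge\pi b_0$. Put
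$$\lambda_j(v)=\max(0,\lfloor\alpha_j(v)\rfloor-H).$$
The numbers $\alpha_j(v)-\lambda_j(v)$ lie in $[0,H+1)$ and are positive when $\alpha_j(v)$ is. This gives the claims about $\rho$.

Now let $w=b_0+Qt$, $v=\pi w$ and $v'=v-\pi b_0$. Call a column *vertical* if its projection is zero, and let $t'$ be $t$ with the entries of vertical columns set to zero. The nonnegative real solutions $s$ of $\pi Qs=v'$ that use no vertical column form a polytope. So $t'=\sum_I\beta_Is_I$ is a convex combination of its vertices, whose supports $I$ have independent projections.

For each such $I$, the cone $C_I$ contains $v'$. It therefore contains every $p_j$ with $\alpha_j(v')>0$. By independence $s_I=\sum_j\alpha_j(v')s_{I,j}$, and so
$$t'=\sum_{I,j}\beta_I\,\alpha_j(v')\,s_{I,j}.$$
By the choice of $H$, we have $\sum_I\lfloor\beta_I\alpha_j(v')\rfloor\ge\lambda_j(v)$. Choose integers $0\le\mu_{I,j}\le\beta_I\alpha_j(v')$ with $\sum_I\mu_{I,j}=\lambda_j(v)$. Then $t''=t'-\sum\mu_{I,j}s_{I,j}$ is a nonnegative integer vector.

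The vector $b=b_0+Qt''$ projects to $\rho(v)$. Since $t''$ uses no vertical column, only finitely many $b$ arise. Let $G$ consist of the vertical columns and all the vectors $Qs_{I,j}$. The pairs $(b,G)$ are the required patterns. ∎

### 5.2. What the new functions provide

**Lemma 5.2.** *Let $\varphi(\bar u,\bar k)$ be monotone and imply $u_1\ge1$, and put $Z=\{e:\varphi(\bar x(e),\bar k)\}$. For each $R\in\mathbb N$, a quantifier-free formula in $\bar x,\bar k$ expresses that $Z$ has more than $R$ members. If $\bar x,\bar k$ belong to $\mathcal N$ and $Z$ is finite in $\mathcal M_i$, then $Z\subseteq\mathcal N$.*

*Proof.* Apply $\mathtt{pick}_\varphi$, update $x_1$ to $0$ at the result, and repeat. Each round removes one member of $Z$ as long as any is left, and adds none. Round $R+1$ finds a member iff $Z$ has more than $R$ members. If $Z$ is finite, all its members are values of these terms. ∎

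The next lemma compares integers of $\Gamma_1$ with integers of $\Gamma_2$ through thresholds in $\Gamma_0$. To each sign we attach one condition for each side:

| sign | side 1 | side 2 |
|:-:|:-:|:-:|
| $>$ | $a\ge t$ | $b<t$ |
| $<$ | $a<t$ | $b\ge t$ |
| $=$ | $a=t$ | $b=t$ |

In an ordered set, the two conditions of a row imply that $a$ and $b$ compare according to its sign.

Let $U\in\Gamma_0$, and let $\bar a\in\Gamma_1^h$ and $\bar b\in\Gamma_2^h$ have entries in $[-U,U]$. For a sequence $\sigma$ of $n\le h$ signs, let $T_i^\sigma\subseteq\Gamma_0^n$ consist of the $\bar t$ for which the first $n$ conditions of side $i$ hold. A *separator* for $\sigma$ is a quantifier-free formula with parameters in $\mathcal N$ that is true on $T_1^\sigma$ and false on $T_2^\sigma$.

**Lemma 5.3.** *Some sequence of $h$ signs has no separator.*

*Proof.* The empty sequence has none, since both its sets contain the empty tuple. So it suffices to show that $\sigma$, of length $n<h$, has a separator whenever its three extensions have separators $F_>,F_<,F_=$. Regard these as formulae in their last variable, with $\bar t$ among the parameters. Put

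$$s^+=\mathtt{flip}_{F_>}(-U,U,\dots),\qquad s^-=\mathtt{flip}_{\neg F_<}(-U,U,\dots).$$

For $\bar t\in\Gamma_0^n$ both terms have values in $\Gamma_0$. Write $a,b$ for $a_{n+1},b_{n+1}$.

Let $\bar t\in T_1^\sigma$. If $a>s^+$, then $s^+<U$ and $F_>(s^++1)$ holds, against (3). If $a<s^-$, then $s^->-U$ and $F_<(s^-)$ holds, against (3). Thus $s^-\le a\le s^+$.

Let $\bar t\in T_2^\sigma$. If $b<s^+$, then $s^+>-U$ and $F_>(s^+)$ fails. If $b>s^-$, then $s^-<U$ and $F_<(s^-+1)$ fails. Both contradict (3), so $s^+\le b\le s^-$.

Consequently $s^-<s^+\ \vee\ (s^-=s^+\wedge F_=(s^+))$ is a separator for $\sigma$. ∎

### 5.3. Combining constraints

**Proposition 5.4.** *Let $\bar x,\bar k_0$ be bags and integers of $\mathcal N$, and let $\bar y_i,\bar k_i$ be bags and integers of $\mathcal M_i\setminus\mathcal N$. Suppose that $\mathcal M_i$ satisfies a constraint $C_i(\bar x\bar y_i,\bar k_0\bar k_i)$, for $i=1,2$. Then $C_1\wedge C_2$, with its parameters regarded as variables, has a solution in $\mathfrak M$ in which the members of $\bar y_1\bar k_1$ differ from those of $\bar y_2\bar k_2$.*

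*Proof.* Let $C_i$ be given by $S_i,D_i,\Phi_i$, and write $\bar w_i=\bar x\bar y_i$. We may assume that $\bar x$ is nonempty. Values in $\mathcal M_1,\mathcal M_2$ are called *actual*.

**Step 1: classes.** Let $D_i^\circ$ be the set of vectors of natural numbers that lie in the actual $D_i(\bar k_0\bar k_i)$. By (P4) it is defined by finitely many conditions $w\not\ge u$. By downward closure, all vectors of the actual $D_i(\bar k_0\bar k_i)$ satisfy these conditions.

Apply Lemma 5.1 to $X_i=S_i\cap D_i^\circ$, with $\pi$ the projection to the coordinates of $\bar x$. Its conclusions hold in $\Gamma_i$ too. By (P3), the pattern and coefficients of a vector can be chosen by Presburger functions. This divides the support of $\bar w_i$ into finitely many classes, one for each pattern, and gives each element $e$ of the support coefficients $\mu_g(e)$.

We set aside finitely many elements, removing them from their classes:

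- all members of finite classes;
- in each infinite class, and for each $g$ with $\mu_g(e)>0$ for only finitely many members, those members, after which we delete $g$ from the pattern;
- on each side, the elements of $\mathcal N$ set aside on the other side.

Let $E_0$ consist of the elements set aside that belong to $\mathcal N$, and $E_i$ of those in $\mathcal M_i\setminus\mathcal N$. For such an element write $r_e=\rho(\bar x(e))$ and $\lambda_e=(\lambda_j(\bar x(e)))_j$.

Each remaining class $c$ has a pattern $(b_c,G_c)$, an infinite *size* $n_c$, and infinite *masses* $m_{c,g}=\sum_{e\in c}\mu_g(e)$. Put $r_c=\pi b_c$. If $r_c=0$, then $\bar x$ vanishes on $c$, so all of $G_c$ projects to $0$.

For $r\ne0$ in the range of $\rho$, let $\chi_r$ be the indicator bag of $\{e:\rho(\bar x(e))=r\}$. Let $\ell_{r,j}$ be the bag $e\mapsto\chi_r(e)\lambda_j(\bar x(e))$. These bags belong to $\mathcal N$. On each side $i$ we have the *balance equations*

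$$
\sum_{c}n_c+\sum_{e}1=|\chi_r|,\qquad
\sum_{c}\ \sum_{g\in G_c,\ \pi g=p_j}m_{c,g}+\sum_{e}(\lambda_e)_j=|\ell_{r,j}|,\tag{5}
$$

where $c$ ranges over the classes of side $i$ with $r_c=r$, and $e$ over the members of $E_0\cup E_i$ with $r_e=r$.

Let $\delta_0$ be the tuple in $\Gamma_0$ listing $\bar k_0$, the right-hand sides of (5), and the $\bar x(e)$ for $e\in E_0$. Let $\delta_i$ be the tuple in $\Gamma_i$ listing $\bar k_i$, the sizes and masses of side $i$, and the $\bar w_i(e)$ for $e\in E_0\cup E_i$.

**Step 2: acceptance.** Put $K=|E_1|+|E_2|+1$. A class $c$ of side $i$ *accepts* a vector $\lambda\ge0$ if there are integers $\mu_g\ge0$, for $g\in G_c$, such that

$$
\sum_{\pi g=p_j}\mu_g=\lambda_j\ \text{ for all }j,\qquad
2K\mu_g\le m_{c,g}\ \text{ for all }g,\qquad
b_c+\sum_g\mu_g\,g\in D_i(\bar k_0\bar k_i).\tag{6}
$$

Side $i$ *rejects* $(r,\lambda)$ if none of its classes with $r_c=r$ accepts $\lambda$. Rejection is upward closed in $\lambda$, because the $\mu_g$ in (6) can be decreased.

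For a member $e$ of $c$, its own coefficients satisfy (6) unless $2K\mu_g(e)>m_{c,g}$ for some $g$. This happens for at most $2K$ members per $g$. So there is $R\in\mathbb N$ with the following property, for both $i$ and all $r\ne0$:

> $(*)$ In $\mathcal M_i$, at most $R$ elements $e$ with $\chi_r(e)=1$ are such that side $i$ rejects $(r,(\ell_{r,j}(e))_j)$.

By (P1), rejection by side $i$, for fixed $r$, is a Boolean combination of linear inequalities $f(\lambda)\ge f'(\delta_0,\delta_i)$ and of congruences. Let $\nu$ be a common modulus for all these congruences.

**Step 3: an arithmetical description.** Write $w[y]$ for the entry of a vector $w$ at the coordinate $y$. For each $y$ in $\bar y_1$ we define a Presburger function $h_y$. For $r\ne0$, choose if possible a class $c_r$ of side 1 with $r_{c_r}=r$. Choose also, if possible, a vector $g_{r,j}$ that projects to $p_j$ and belongs to $G_c$ for some class $c$ of side 1 with $r_c=r$. Put $h_y(0)=0$ and

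$$h_y(v)=b_{c_r}[y]+\sum_j\lambda_j(v)\,g_{r,j}[y]\qquad\text{if }\rho(v)=r\ne0,$$

omitting undefined summands.

Now regard the $\delta$'s as variables, and read $r_e,\lambda_e$ off the vectors listed in them. Let $\Psi_i(\delta_0,\delta_i,q)$ be the Presburger formula stating the following.

1. $\Phi_i$ holds with $\sum_c\big(n_cb_c+\sum_gm_{c,g}\,g\big)+\sum_{e\in E_0\cup E_i}\bar w_i(e)$ in place of $|\bar w_i|$.
2. The zero vector and the listed $\bar w_i(e)$ lie in $S_i\cap D_i(\bar k_0\bar k_i)$. For $e\in E_0$, the projection $\pi\bar w_i(e)$ is the vector listed in $\delta_0$.
3. The $r_e$ have their actual values, and (5) holds.
4. All sizes and masses are at least $q$. Every vector of $D_i^\circ$ with entries at most $q$ lies in $D_i(\bar k_0\bar k_i)$.
5. The entries of $\delta_i$ and of the $\lambda_e$ have their actual residues modulo $\nu$.
6. If $i=1$, each equation $\bar w_1(e)[y]=h_y(\pi\bar w_1(e))$, for $e\in E_1$ and $y$ in $\bar y_1$, has its actual truth value.

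The actual data satisfy $\Psi_i$ for every $q\in\mathbb N$. Let $\Xi(\delta_0,\delta_1,\delta_2)$ state two further conditions.

7. For $i=1,2$ and $e\in E_i$ with $r_e\ne0$, the other side does not reject $(r_e,\lambda_e)$.
8. Each entry of $\delta_1$ whose actual value is outside $\Gamma_0$ differs from all entries of $\delta_2$.

**Step 4: $\Psi_1\wedge\Psi_2\wedge\Xi$ is solvable in $\mathbb Z$ for every $q\in\mathbb N$.** Keep the actual $\delta_0$. Each element $e$ in condition 7, together with each inequality of the relevant rejection formula, gives a *comparison* between a function of $\delta_1$ and a function of $\delta_2$.

By (5), $\lambda_e$ lies in the box $0\le\lambda_j\le|\ell_{r_e,j}|$. Choose a positive $U\in\Gamma_0$ larger than every $|f(\lambda)|$ on these boxes. Truncating both sides of a comparison to $[-U,U]$ then leaves its sign unchanged. Let $\bar a(\delta_1)$ and $\bar b(\delta_2)$ list the truncated sides. Lemma 5.3, applied to their actual values, gives a sequence $\sigma$ without separator.

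Consider the following statement about $\bar t$: there is no $\delta_2'$ satisfying $\Psi_2(\delta_0,\delta_2',q)$ such that $\bar b(\delta'_2)$ meets the conditions of side 2 for $\sigma,\bar t$. It is a Presburger formula over $\Gamma_0$. It is false on $T_2^\sigma$, as the actual $\delta_2$ shows. Since it is not a separator, it is also false at some $\bar t\in T_1^\sigma$. By elementarity we obtain a witness $\delta_2'$ in $\Gamma_0$.

In $\Gamma_1$, the actual $\delta_1$ and this $\delta_2'$ satisfy $\Psi_1$, $\Psi_2$ and condition 8. Their comparisons have the signs $\sigma$.

Suppose that condition 7 fails for some $e\in E_i$, and put $r=r_e$. Then the signs $\sigma$, together with the actual residues, force the other side to reject. Let $W(\bar t)$ be the set of vectors $\lambda$ that lie in the box, have the residues of $\lambda_e$ and, used in place of $\lambda_e$, meet the conditions of side $i$ for $\sigma,\bar t$ in the comparisons belonging to $e$. Put

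$$Z(\bar t)=\{e':\ \chi_r(e')\ge1\ \text{ and }\ (\ell_{r,j}(e'))_j\ge\lambda\text{ for some }\lambda\in W(\bar t)\}.$$

The defining condition is monotone. By Lemma 5.2, a quantifier-free formula $F(\bar t)$ over $\mathcal N$ says that $Z(\bar t)$ has more than $R$ members.

- If $\bar t\in T_i^\sigma$, then $e\in Z(\bar t)$ in $\mathcal M_i$. Since $e\notin\mathcal N$, this set is infinite by Lemma 5.2. So $F(\bar t)$ is true.
- If $\bar t\in T_{3-i}^\sigma$, then in $\mathcal M_{3-i}$ every $\lambda\in W(\bar t)$ compares with the actual $\delta_{3-i}$ according to $\sigma$. Hence $(r,\lambda)$ is rejected. By upward closure and $(*)$, $F(\bar t)$ is false.

Thus $F$ or $\neg F$ is a separator, a contradiction. So $\Psi_1\wedge\Psi_2\wedge\Xi$ is solvable in $\Gamma_1$, and hence in $\mathbb Z$.

**Step 5: the solution.** By (P3), for all $q\ge1$ there are integer solutions with entries bounded by $Cq$, for a constant $C$. Take one with $q$ large. We assign to finitely many elements of $\mathfrak M$ a pair of vectors, one for each side, with equal projections. All other elements receive $(0,0)$.

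Take a distinct element for each member $e$ of $E_0\cup E_1\cup E_2$. If $e\in E_0$, it receives its two listed vectors. If $e\in E_i$ with $i\in\{1,2\}$, it receives its listed vector on side $i$. On the other side it receives $0$ if $r_e=0$. If $r_e\ne0$, condition 7 provides a class $c$ and coefficients as in (6), and it receives $b_c+\sum_g\mu_g\,g$. This vector has the required projection $r_e+\sum_j(\lambda_e)_jp_j$. We then subtract $1$ from $n_c$ and $\mu_g$ from $m_{c,g}$.

All remaining sizes and masses are at least $q/2$. By (5), for each $r\ne0$ the remaining sizes have the same total on the two sides. For each $r\ne0$ and $j$, so have the remaining masses over $p_j$. In particular, one of two corresponding lists is empty only if the other is.

A *cell* is a pair of classes $(c,c')$, one from each side, with $r_c=r_{c'}\ne0$. In addition, each class with $r_c=0$ forms a cell with a dummy partner of pattern $(0,\emptyset)$. The *base* of a cell is $(b_c,b_{c'})$. Its *increments* are the pairs $(g,g')\in G_c\times G_{c'}$ with $\pi g=\pi g'\ne0$, and the pairs $(g,0)$ and $(0,g')$ for those $g\in G_c$ and $g'\in G_{c'}$ that project to $0$.

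Two nonempty lists of at most $s$ integers, all at least $q/2$ and with equal totals, are the row and column sums of an integer matrix with entries at least $\lfloor q/(2s)\rfloor$. To see this, put that amount in every entry and complete greedily. Apply this to the sizes for each $r\ne0$, and to the masses for each $r\ne0$ and $j$. A cell with a dummy partner gets the size of its class. If $\pi g=0$, divide $m_{c,g}$ as evenly as possible among the cells containing $c$.

Each cell now has a size, and each of its increments has a mass. These numbers lie between $\varepsilon q$ and $Cq$, for a constant $\varepsilon>0$, and add up to the remaining $n_c$ and $m_{c,g}$.

For each cell take as many new elements as its size, and give them all the base. Leave one of them unchanged. For each increment, reserve another one and add to it exactly one copy of that increment. Spread the rest of each mass as evenly as possible over the remaining elements.

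The resulting vectors lie in $X_1$ and $X_2$ respectively, and are bounded independently of $q$. For large $q$, condition 4 puts them in $D_i(\bar k_0\bar k_i)$. Together with (6) and condition 2, this gives the pointwise parts of $C_1$ and $C_2$. The cardinalities are those of condition 1. So $C_1\wedge C_2$ holds.

**Step 6: distinctness.** For integers this is condition 8. Suppose that some $y$ in $\bar y_1$ and some $z$ in $\bar y_2$ have received the same bag.

The unchanged and reserved elements show that the $y$-entry equals the $z$-entry in the base and in every increment of every cell. Every two classes from opposite sides with the same $r\ne0$ form a cell. It follows that the $y$-entries on side 1 and the $z$-entries on side 2 are as follows:

- $b_{c_r}[y]$, for the base of any class with $r_c=r\ne0$;
- $g_{r,j}[y]$, for any vector of such a $G_c$ that projects to $p_j$;
- $0$, for any base or vector of any $G_c$ that projects to $0$.

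Therefore $y(e)=h_y(\bar x(e))$ holds in $\mathcal M_1$ for all members of classes. It also holds outside the support of $\bar w_1$.

For $e\in E_1$, the same list shows that Step 5 assigned the $z$-entry $h_y(\pi\bar w_1(e))$. This equals the assigned $y$-entry, so condition 6 gives $y(e)=h_y(\bar x(e))$ in $\mathcal M_1$.

For $e\in E_0$, the assigned $y$-entry equals an entry of $\delta_2$. By condition 8, the actual $y(e)$ lies in $\Gamma_0$.

Thus the actual $y$ is obtained from $\mathit{map}_{h_y}(\bar x)$ by finitely many updates with arguments in $\mathcal N$. So $y\in\mathcal N$, a contradiction. ∎

### 5.4. The main result

**Theorem 5.5.** *The theory $\mathcal{MS}^+$ has the strong amalgamation property.*

*Proof.* Let $A_i$ be a finite conjunction from the diagram of $\mathcal M_i$. By the diagram lemma and compactness, it suffices to satisfy $A_1\wedge A_2$ in a standard model, with distinct values for distinct constants.

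Form $(A_1\wedge A_2)^\flat$ as in Lemma 3.2, naming each term by its actual value. Let $V$ be the finite set of names. Replace the congruence clauses by the requirement that the members of $V$ be pairwise distinct. This requirement implies the clauses. Indeed, two applications of a symbol to the same members of $V$ have the same name: either they are evaluated in the same $\mathcal M_i$, or their arguments lie in $\mathcal N$.

The resulting formula consists of a part true in $\mathcal M_1$, a part true in $\mathcal M_2$, and disequalities between members of $\mathcal M_1\setminus\mathcal N$ and $\mathcal M_2\setminus\mathcal N$. The translation into constraints in Lemma 3.2 is a first-order equivalence, so it holds in full models. Hence the $i$-th part follows from a constraint true in $\mathcal M_i$, with suitable auxiliary parameters.

By Lemma 5.2, an element belongs to $\mathcal N$ iff its unit bag does. Proposition 5.4 therefore gives a solution of the whole formula in $\mathfrak M$. As in Lemma 3.2, this solution extends to a standard model. ∎

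**Theorem 5.6.** *The theory $\mathcal{MS}^+$ is a conservative extension of $\mathcal{MS}$ with decidable quantifier-free satisfiability and computable quantifier-free interpolants. Quantifier-free interpolants also exist in the presence of uninterpreted symbols.*

*Proof.* Conservativity was noted in Section 3, and decidability is Theorem 4.1. Interpolants exist by Theorems 2.1 and 5.5. To compute one, enumerate the quantifier-free formulae in the common variables and test each with the solver. ∎

A finitely supported array of integers is the difference of two bags with disjoint supports. The theorem therefore also applies to such arrays with reads, writes, pointwise Presburger operations and sums.

### 5.5. An Example

Let $\varphi(u_1,u_2,k,l)$ be $u_1\ge k\wedge u_2\ge l$, and let $p$ be the term $\mathtt{pick}_\varphi(x,y,k,l)$. Then
$$x(p)\ge k\ \wedge\ y(p)\ge l$$
is an interpolant for (1).

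Formulae with $\mathtt{pick}$ give rise to new interpolation problems. Let $\theta(t,x)$ be $x(\mathtt{pick}_{u\ge t}(x,t))\ge t$, which says that some multiplicity is at least $t$. Consider

$$A'\equiv\theta(2m,x)\wedge\neg\theta(2m+1,x),\qquad B'\equiv\theta(2n+1,x)\wedge\neg\theta(2n+2,x),$$

where only $x$ is shared. By (3), the term $\mathtt{flip}_\theta(0,|x|,x)$ denotes the largest multiplicity in $x$. The statement that this term is even is an interpolant for $A',B'$.

## 6. Related work and Conclusions

### 6.1. Satisfiability

Piskac and Kuncak [13, 14] decide plain constraints by reducing them to sums of vectors from semilinear sets. Lemma 3.2 and Theorem 4.1 use that representation. Levatich, Bjørner, Piskac and Shoham [11] use arithmetical interpolants inside a solver for such sums, which is a different task from interpolating between formulae that share bags.

The new feature of our constraints is the family $D(\bar k)$. It imposes nonlinear inequalities, such as the bound on $|x|$ by the size of the support times the largest multiplicity. The alternative in Section 4 between bounded and jointly unbounded quantities is familiar from the prequadratic inequalities of Givan, McAllester, Witty and Kozen [8].

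### 6.2. Interpolation

Kapur, Majumdar and Zarba [9] treat sets with cardinality and multisets without it. Bruttomesso, Ghilardi and Ranise [2] obtain interpolation for arrays by Skolemizing extensionality and proving amalgamation. Theorem 5.5 uses their technique of extending witness functions to an amalgam in which the two sides meet only in the common substructure. Ghilardi, Gianola, Kapur and Naso [6] treat arrays with length and iterate a witness function to enumerate a finite set, as we do in Lemma 5.2.

The closest recent work is that of Raya and Ringeissen [16]. They prove interpolation for combinatory array logic, using witnesses for pointwise relations, and uniform interpolation for a fragment with cardinalities of index sets. They assume uninterpreted array contents and leave specific data theories for later study, so sums of contents are outside their scope. Our $\mathtt{pick}$ is a witness of their kind with integer parameters, restricted to monotone conditions.

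The fan of Lemma 5.1 refines the chamber decomposition used for vector partition functions [17]. Comparing a number private to one side with a number private to the other is central to the interpolation methods of Pudlák [15] and Krajíček [10]. The nested searches of Lemma 5.3 resemble those used to compute Tarski fixed points [5].

### 6.3. Conclusions and Future Work

Multisets with cardinality have a decidable extension that is closed under interpolation, although no Skolem expansion is so closed. Two questions remain. The first is whether a few natural operations can replace the two infinite families. The second concerns cost: we find interpolants by enumeration, and the termination of our solver rests on Dickson's lemma. A procedure that extracts small interpolants from refutations would be needed for use in a model checker.
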